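\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cont}{\mathfrak c}

\begin{document}

\title{Homomorphisms from the Hawaiian earring group\\ to groups of cardinality $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the fundamental group of the Hawaiian earring maps onto a simple torsion-free group of cardinality $\aleph_1$ with no nontrivial divisible element, in such a way that every element is the image of arbitrarily small loops.

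Abelian or residually finite groups of cardinality less than the continuum are known to be noncommutatively slender exactly when they are torsion-free and do not contain $\Q$. Our example shows that this criterion fails for general groups of that size whenever the continuum hypothesis fails.
\end{abstract}

\section{Introduction}

A homomorphism between fundamental groups need not come from a map of spaces, and a central problem in wild topology is to find out when it does. Eda \cite{Eda2} showed that it does, up to a change of base point, for one-dimensional Peano continua. Conner and Kent \cite{CK} and Kent \cite{Kent1} extended this to planar Peano continua, and Kent \cite{Kent2} went on to classify these spaces up to homotopy by their fundamental groups. Behind these results lies Higman's theorem \cite{Higman} that a homomorphism from the Hawaiian earring group $\HH$ to a free group kills all sufficiently small loops.

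Following Eda \cite{Eda1}, a group which shares this property of free groups is called \emph{noncommutatively slender}, or \emph{n-slender}. For a connected CW complex $Y$, the group $\pi_1(Y)$ is n-slender exactly when every homomorphism $\HH\to\pi_1(Y)$ is induced by a continuous map. So one wants to know which groups are n-slender. Torsion and copies of $\Q$ are obstructions, and to our knowledge no others have been found in groups smaller than the continuum $\cont$.

\medskip
\noindent\textbf{Theorem A} \emph{Let $G$ be a group of cardinality less than $\cont$ which is abelian or residually finite. Then $G$ is n-slender if and only if it is torsion-free and contains no copy of $\Q$.}
\medskip

The abelian case is due to S\k{a}siada \cite{Sasiada}, Nunke \cite{Nunke} and Eda \cite{Eda1}. The residually finite case is a recent theorem of Conner, Corson and Kent \cite{CCK}. For homomorphisms out of locally compact groups, the same criterion holds for all groups of cardinality less than $\cont$, by work of Corson and Varghese \cite{CV}.

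The \emph{archipelago group} is the quotient of $\HH$ obtained by killing the loop around each individual circle \cite{CHM}. A nontrivial quotient of it is as far from n-slender as possible, since each of its elements is the image of arbitrarily small loops. Our main result, proved in ZFC, is the following.

\medskip
\noindent\textbf{Theorem \ref{main}} \emph{Let $B$ be a torsion-free group of cardinality at most $\cont$ with no copy of $\Q$. Then $B$ embeds in a quotient $G$ of the archipelago group which is simple, is torsion-free, contains no copy of $\Q$, and has cardinality $\max(|B|,\aleph_1)$. If each nontrivial element of $B$ is an $n$-th power for only finitely many $n$, the same is true in $G$.}
\medskip

Proofs of slenderness typically write down continuum many infinite systems of equations which are solvable in $\HH$, and show that a small group has no room for all the solutions. We make room by letting uncountably many systems share each finite part of a solution. There are two difficulties. A single system may force an element to be divisible, and roots created by different systems may link up to form a copy of $\Q$. Both are overcome with uniform bounds on the roots of elements of a subgroup of a free product.

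\subsection*{Slender groups}

Theorem A suggests the following question.

\begin{quest}\label{quest}
Is every torsion-free group of cardinality less than $\cont$ with no copy of $\Q$ n-slender?
\end{quest}

Conner and Corson \cite{CC} proved that a countable torsion-free group is n-slender if each element has finitely many roots. They also asked whether their method applies to every countable torsion-free group without divisible elements. Taking $B=\Z$ in Theorem \ref{main} gives the following.

\medskip
\noindent\textbf{Corollary \ref{small}} \emph{There is a simple torsion-free group of cardinality $\aleph_1$ which is not n-slender and in which each nontrivial element is an $n$-th power for only finitely many $n$. So the answer to Question \ref{quest} is negative whenever the continuum hypothesis fails.}
\medskip

Under the continuum hypothesis, Question \ref{quest} concerns countable groups only, and we do not settle that case. Proposition \ref{criterion} gives an algebraic criterion which is valid for all groups of cardinality less than $\cont$.

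\section{Hawaiian earring to Higman complete groups}

Let $a_i\in\HH$ be the class of the $i$-th circle of the earring, and let $F_n$ be the free group on $a_1,\dots,a_n$. Let $E_n$ be the union of the circles of index greater than $n$, and put $\HH_n=\pi_1(E_n)$. We use the standard facts that $\HH=F_n*\HH_n$ and that the kernels of the retractions $p_n:\HH\to F_n$ have trivial intersection \cite{CaC,Eda1}.

\begin{defn}
A \emph{nested system} over a group $G$ is a system of equations
\[
\mathbf x_m=\mathbf w_m(\mathbf x_{m+1})\qquad(m\ge0),
\]
where each $\mathbf x_m$ is a finite tuple of unknowns and $\mathbf w_m$ is a tuple of words in $\mathbf x_{m+1}$ with coefficients in $G$. We call $G$ \emph{Higman complete} if every nested system over $G$ has a solution in $G$.
\end{defn}

The name is borrowed from Herfort and Hojka \cite{HH}, who use it for systems with one unknown at each level. We will construct homomorphisms from $\HH$ to such groups in countably generated steps, in the manner of the theory of flat and cotorsion modules \cite{BEE}. The first lemma goes back to Higman.

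\begin{lem}\label{fg}
If $L\le\HH$ is finitely generated, then $p_n$ is injective on $L$ for all large $n$.
\end{lem}

\begin{proof}
The groups $p_n(L)$ are free of bounded rank, and $p_{n+1}(L)$ maps onto $p_n(L)$. So their ranks are eventually constant. Free groups of finite rank are Hopfian, so these maps are eventually isomorphisms. The groups $L\cap\ker p_n$ are therefore eventually constant, and hence eventually trivial.
\end{proof}

Regard $\HH$ as an HNN extension of $\HH_n$ with $n$ trivial edge groups, and let $T_n$ be the Bass--Serre tree. Its vertices are the cosets $g\HH_n$. For $g\in\HH$ and $i\le n$, it has an edge $(g,i)$ joining $g\HH_n$ to $ga_i\HH_n$.

Call $u$ a \emph{prefix} of $g$ if, for some $n$ and $i$, the geodesic in $T_n$ from $\HH_n$ to $g\HH_n$ contains the edge $(u,i)$. Each element has countably many prefixes. A subgroup of $\HH$ is \emph{closed} if it contains the prefixes of all its elements.

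A prefix of $gg'$ is either a prefix of $g$ or of the form $gu$, with $u$ a prefix of $g'$. A prefix of $g^{-1}$ has the form $g^{-1}u$, with $u$ a prefix of $g$. So any set which contains the prefixes of its members generates a closed subgroup.

\begin{lem}\label{flat}
If $K$ is closed and $X\subset\HH$ is finite, then $\langle K,X\rangle=K*R$ for a free group $R$ of finite rank.
\end{lem}

\begin{proof}
We first show that $K\cap L$ is a free factor of $L$ for every finitely generated $L\le\HH$. Choose $n$ as in Lemma \ref{fg}, so that $L$ acts freely on $T_n$. Since $K$ is closed, the edges $(k,i)$ with $k\in K$ form a subtree $Y$. An element which carries one edge of $Y$ to another lies in $K$. Hence the map of graphs $Y/(K\cap L)\to T_n/L$ is injective on edges. Such a map includes the first fundamental group as a free factor of the second.

For finitely generated $J\le K$, put $L_J=\langle J,X\rangle$ and write $L_J=(K\cap L_J)*R_J$. Choose $J$ so that $R=R_J$ has least rank. If $J\le J'\le K$ and $J'$ is finitely generated, the natural map $(K\cap L_{J'})*R\to L_{J'}$ is onto. Both groups are free of finite rank, and the rank of the target is at least that of the source. So the map is an isomorphism. Now take the union over $J'$.
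\end{proof}

\begin{thm}\label{extend}
Every homomorphism from a closed subgroup of $\HH$ to a Higman complete group $G$ extends to $\HH$.
\end{thm}

\begin{proof}
By Zorn's lemma there is a maximal extension $\phi:K\to G$ with $K$ closed. Let $y_0\in\HH$, and choose a countable set $\{y_0,y_1,\dots\}$ which contains the prefixes of its members. Together with $K$ it generates a closed subgroup $K'$.

By Lemma \ref{flat}, $\langle K,y_0,\dots,y_m\rangle=K*R_m$, where $R_m$ has a finite basis $\mathbf x_m$. Write $\mathbf x_m=\mathbf w_m(\mathbf x_{m+1})$ with coefficients in $K$. Applying $\phi$ to the coefficients gives a nested system over $G$. A solution defines compatible extensions of $\phi$ to the groups $K*R_m$, and so an extension to $K'$. By maximality $y_0\in K$. Thus $K=\HH$.
\end{proof}

\begin{cor}\label{onto}
Every Higman complete group $G$ of cardinality at most $\cont$ is a quotient of the archipelago group.
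\end{cor}

\begin{proof}
Take $\cont$ infinite sets $S$ of positive integers with pairwise finite intersections. Let $w_S$ be the loop which runs around the circles indexed by $S$ in increasing order. For each $n$ we have $w_S=u_Sv_S$, where $u_S\in F_n$ and $v_S\in\HH_n$ is the corresponding tail. So the prefixes of $w_S$ are finite words, and the subgroup $K$ generated by all the $a_i$ and $w_S$ is closed.

Consider $k$ of the sets $S$, and take $n$ so large that they are disjoint beyond $n$. Collapse all circles except the first $n$ and the first one used by each $v_S$. This maps the group generated by $a_1,\dots,a_n$ and these $w_S$ onto a free group of rank $n+k$. Hence $K$ is free on the given generators. Send each $a_i$ to $1$, send the $w_S$ onto $G$, and apply Theorem \ref{extend}.
\end{proof}

\section{Torsion-free to Higman complete groups}

Through Proposition \ref{step}, $B$ is a nontrivial torsion-free group and $\Phi=B*F$, where $F$ is free of countably infinite rank. Let $T$ be the Bass--Serre tree of $\Phi$, regarded as an HNN extension of $B$ with trivial edge groups, and let $o$ be the vertex fixed by $B$. We refer to \cite{Serre} for groups acting on trees.

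The group $\Phi$ is torsion-free and acts freely on the edges of $T$, without inversions. Its \emph{elliptic} elements are those conjugate into $B$. Every other element is \emph{hyperbolic}. The centralizer of a hyperbolic element is the stabilizer of its axis, and is infinite cyclic. Two axes which share a ray coincide.

\begin{defn}
A \emph{block} is a subgroup of $\Phi$ generated by $B$ and finitely many further elements. A \emph{morphism} of blocks is a homomorphism which is the identity on $B$ and sends each elliptic element to one of its conjugates in $\Phi$. An \emph{embedding} is an injective morphism which sends hyperbolic elements to hyperbolic elements.
\end{defn}

For a block $P$, let $T_P$ be the convex hull of the orbit $Po$, and let $\Gamma_P=T_P/P$. This is a finite graph of groups with trivial edge groups. Put
\[
c(P)=r+2b,
\]
where $r$ is the number of nontrivial vertex groups and $b$ is the first Betti number of $\Gamma_P$.

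The vertices with nontrivial group or with valence at least three divide $\Gamma_P$ into \emph{natural edges}, and we use the same name for their lifts to $T_P$. All other vertices have valence two. Counting the Euler characteristic shows that there are at most $2r+3b$ natural edges in $\Gamma_P$, and so at most $4c(P)$ oriented ones.

The next lemma is the usual folding argument \cite{BF,Stallings}.

\begin{lem}\label{fold}
If $f:P\to Q$ is a morphism, then $c(f(P))\le c(P)$. If equality holds, then $f$ is an embedding.
\end{lem}

\begin{proof}
The map $f$ is injective on each vertex stabilizer. The image consists of elliptic elements, so it fixes a vertex of $T$. Indeed, a nontrivial elliptic element fixes only one vertex, and two which fix different vertices have a hyperbolic product. Thus there is an equivariant map $T_P\to T$. After subdivision it sends each edge to an edge or to a vertex.

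We simplify this map by two kinds of equivariant move. We may collapse an edge which is sent to a vertex, or fold two edges with the same initial vertex and the same image. Two such edges are never in one orbit, because vertex groups inject and $\Phi$ acts freely on edges.

In the quotient graph of groups, each move removes one edge. It either merges two vertices, replacing their groups by the free product, or lowers $b$ by one and adds a free factor $\Z$ to a vertex group. After each move, replace the new vertex group by its image in $\Phi$. Then $f$ factors through the new fundamental group, and the new tree still maps equivariantly to $T$.

A move which merges two vertices, one of them with trivial group, does not change $r+2b$, the group, or its set of elliptic elements. Every other move lowers $r+2b$. After finitely many moves the map of trees is injective. The group is then $f(P)$, and the graph of groups differs from $\Gamma_{f(P)}$ only by hanging trees with trivial groups. Both claims follow.
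\end{proof}

We will study roots by treating segments of $T$ as words. The \emph{label} of an oriented segment $\sigma$ with edges $\eps_0,\dots,\eps_n$ is the word of length $n$ whose $i$-th letter is the $\Phi$-orbit of the pair $(\eps_{i-1},\eps_i)$. We write $|\sigma|=n$, and say that $\eps_0$ and $\eps_n$ are at distance $n$. Since edge stabilizers are trivial, a segment is determined by its label and its first edge. For the same reason, two segments with the same nonempty label are translates of each other.

Let $x,y$ be words. A nonempty word $s$ is a \emph{repetition} at $(x,y)$ if one of $s,x$ is a suffix of the other and one of $s,y$ is a prefix of the other. We need two classical facts \cite[Chapters 5 and 8]{Lothaire}.
\begin{itemize}
\item[(W1)] A nonempty word which is not a proper power has a cyclic permutation $u$ which is \emph{unbordered}: no nonempty proper prefix of $u$ is a suffix of $u$. Every repetition at $(u,u)$ is then at least as long as $u$.
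\item[(W2)] (Critical factorization theorem.) A nonempty word with least period $\pi$ can be written as $xy$ so that every repetition at $(x,y)$ has length at least $\pi$.
\end{itemize}

An \emph{$(x,y)$-mark} is an oriented edge of $\Gamma_P$ with a lift which is preceded by the label $x$ and followed by the label $y$ in some segment of $T_P$. A segment cannot branch inside a natural edge. So \emph{if two distinct $(x,y)$-marks lie in the same oriented natural edge, the label between them is a repetition at $(x,y)$.}

For subgroups of free groups, the next lemma is a weak form of the $w$-cycle theorem of Helfer and Wise \cite{HW} and Louder and Wilton \cite{LW}, and the one after it is related to a bound of Linton \cite{Linton}. We need versions which hold over an arbitrary torsion-free $B$.

\begin{lem}\label{primitive}
Let $P$ be a block, and let $z$ be a hyperbolic element which generates its centralizer in $\Phi$. Suppose that $P\cap\langle z\rangle=\langle z^m\rangle$ with $m>4c(P)$. Then there is a morphism which retracts $P$ onto a block $P'$ and whose kernel is the normal closure of $z^m$.
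\end{lem}

\begin{proof}
Let $\ell\subset T_P$ be the axis of $z$, and let $\pi$ be its translation length. The label of $\ell$ has least period $\pi$, since $\langle z\rangle$ is the stabilizer of $\ell$. By (W1) it is $\cdots uuu\cdots$, with $u$ unbordered of length $\pi$.

The edges between consecutive copies of $u$ form one $\langle z\rangle$-orbit, so they project to $m$ distinct $(u,u)$-marks. Two of these lie in the same oriented natural edge $e$. Therefore $|e|\ge\pi$.

Let $\tilde e\subset\ell$ be a lift of $e$, and suppose that $p\tilde e\subset\ell$ with $p\in P$. Then $\ell\cap p\ell$ contains $\pi+1$ consecutive edges. So $pzp^{-1}$ agrees with $z$ or $z^{-1}$ on an edge, and hence equals it. It follows that $p\ell=\ell$ and $p\in\langle z^m\rangle$. Thus the loop $\ell/\langle z^m\rangle$ crosses $e$ exactly once, counting both directions.

Delete an open edge of $e$ from $\Gamma_P$, and let $P'$ be the fundamental group of the remaining connected graph of groups, based at the image of $o$. Then $P=P'*\langle w\rangle$ for a conjugate $w$ of $z^m$. The group $P'$ contains $B$ and a conjugate of each elliptic element of $P$. The retraction which kills $w$ is the required morphism.
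\end{proof}

\begin{lem}\label{roots}
Let $P$ be a block and $d=4c(P)$. The hyperbolic elements of $\Phi$ with a nontrivial power in $P$ are covered by at most $22d^3$ sets. Each of these is a double coset $PgP$ or the union of the $P$-conjugates of a cyclic subgroup.
\end{lem}

\begin{proof}
Fix a lift $\tilde e\subset T_P$ of each oriented natural edge $e$. Let $g$ be an element as in the statement, with oriented axis $\ell\subset T_P$. Among the oriented natural edges crossed by $\ell$, choose $e$ with $|e|$ largest. After conjugating $g$ by an element of $P$, we may assume that $\tilde e\subset\ell$.

For any edge $\eps$ of $\ell$, the images of $\eps$ and $g\eps$ in $\Gamma_P$ determine $PgP$. We show that at most $22d^2$ sets are needed for each $e$. If $|e|=0$, then $g\tilde e$ is a natural edge, and there are at most $d$ double cosets. Otherwise let $\pi$ be the least period of the label of $e$.

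\emph{Case 1: $|e|\le4\pi$.} Write the label as $xy$ as in (W2), and let $\eps$ be the edge of $\tilde e$ between $x$ and $y$. Then $g\eps$ projects to an $(x,y)$-mark in a natural edge $f$ with $|f|\le4\pi$. Each such oriented natural edge contains at most five marks. So there are at most $5d$ double cosets.

\emph{Case 2: $|e|>4\pi$.} There is an element of $\Phi$ which moves the first edge of $\tilde e$ forward by $\pi$ along $\tilde e$. It is hyperbolic, and its axis $\ell'$ contains $\tilde e$. The label of $\ell'$ is $\cdots uuu\cdots$, with $u$ unbordered of length $\pi$. Both $\ell'$ and $u$ can be chosen in terms of $e$ alone.

If $\ell=\ell'$, then $g$ lies in the cyclic stabilizer of $\ell'$. Otherwise $\ell\cap\ell'$ is a finite segment. Both it and its translate by $g$ are segments $\sigma$ of $\ell$ with these properties:
\begin{itemize}
\item $|\sigma|\ge|e|$, and the label of $\sigma$ is a subword of a power of $u$;
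\item the label ceases to have period $\pi$ when $\sigma$ is extended by the next edge of $\ell$.
\end{itemize}
We claim that the last edge $\eps$ of such a segment has at most $4d$ possible images in $\Gamma_P$. This gives at most $16d^2$ double cosets, and so completes the proof.

Let $f$ be the natural edge of $T_P$ containing $\eps$. There are at most $d$ images with $\eps$ the last edge of $f$, so suppose that it is not. Then the next edge of $\ell$ is the only continuation of $\sigma$ in $T_P$. Let $q$ be the last edge of $\sigma$ which is both preceded and followed in $\sigma$ by $u$. It exists because $|\sigma|>4\pi$, and its distance from $\eps$ is at least $\pi$ and less than $2\pi$.

Suppose that $q$ lies in $f$. Since $|\sigma|\ge|f|$, the initial segment of $f$ ending at $\eps$ lies in $\sigma$. It is the longest initial segment of $f$ whose label has period $\pi$. This accounts for at most $d$ images.

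Suppose that $q$ does not lie in $f$. Then $q$ projects to a $(u,u)$-mark at distance less than $2\pi$ from the last edge of its natural edge. There are at most $2d$ such marks. The mark determines the image of $\eps$, because $\eps$ ends the longest segment of $T_P$ which begins at $q$ and is labelled by a prefix of a power of $u$. This proves the claim.
\end{proof}

\begin{defn}
A \emph{tower} is a sequence $P_0\to P_1\to\cdots$ of blocks and morphisms. A \emph{quotient} of it is a tower $(Q_n)$ together with surjective morphisms $P_n\to Q_n$ which commute with the maps of the two towers. A tower is \emph{minimal} if, for each of its quotients, all these surjections are embeddings.
\end{defn}

\begin{lem}\label{minimal}
Every tower has a minimal quotient. The maps in a minimal tower $(P_n)$ are embeddings, and each hyperbolic element has a cyclic centralizer in the union $L=\bigcup P_n$.
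\end{lem}

\begin{proof}
Starting from the given tower, pass to successive quotients $\mathcal P^0,\mathcal P^1,\dots$. Choose $\mathcal P^n$ so that its $n$-th term $Q_n$ has the least value of $c$ among all quotients of the preceding tower. By Lemma \ref{fold}, any further quotient map is a bijective embedding on the $n$-th term. So the $Q_n$ form a tower which is a quotient of every $\mathcal P^n$. This tower is minimal.

Now let $(P_n)$ be minimal. Replacing one term $P_n$ by its image in $P_{n+1}$ gives a quotient, so $P_n\to P_{n+1}$ is an embedding.

Suppose that a hyperbolic element $w\in P_k$ has a noncyclic centralizer in $L$. For $n\ge k$, let $w_n$ generate its centralizer in $P_n$. The index of $\langle w_n\rangle$ in $\langle w_{n'}\rangle$ tends to infinity with $n'$. So Lemma \ref{primitive} applies to the image of $P_n$ in some $P_{n'}$. It gives a surjective morphism $P_n\to P_n'$ whose kernel is the normal closure of $w_n$, and which has a section that is a morphism.

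Since $w_n$ is a power of $w_{n+1}$, there are induced maps $P_n'\to P_{n+1}'$. The sections show that these are morphisms. Keeping the terms $P_n$ with $n<k$, we obtain a quotient tower in which $w$ is killed. This contradicts minimality.
\end{proof}

To keep track of divisibility, fix a set $\Lambda$ on which the multiplicative monoid of positive integers acts. Assume that $\Lambda$ contains the positive integers, with their usual action. A \emph{height} on a torsion-free group $G$ is a function $h:G\setminus\{1\}\to\Lambda$ which is invariant under conjugation and satisfies $h(g^n)=n\cdot h(g)$ for $n\ge1$.

Suppose that $B$ has a height $h$. Then each block $P$ has a height $h_P$. On a nontrivial elliptic element, $h_P$ is the value of $h$ on a conjugate in $B$; this is well defined because $B$ is a retract of $\Phi$. On a hyperbolic element $g$, it is the index of $\langle g\rangle$ in its centralizer in $P$. By Lemma \ref{minimal}, the same recipe defines a height $h_L$ on the union $L$ of a minimal tower.

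The next lemma is what allows a small number of finite stages to serve for all towers.

\begin{lem}\label{finite}
Let $(P_n)$ be a minimal tower with union $L$. For each $n$ there is an $n'\ge n$ such that $h_L$ and $h_{P_{n'}}$ agree on $P_n$.
\end{lem}

\begin{proof}
Call a hyperbolic element of $L$ a \emph{root} if it has a nontrivial power in $P_n$. It is enough to show that all roots lie in a single $P_{n'}$.

Choose roots $g_1,g_2,\dots$ for as long as possible, so that $g_j$ is not in the subgroup generated by $P_n$ and the centralizers in $L$ of $g_1,\dots,g_{j-1}$. Suppose that more than $22(4c(P_n))^3$ roots can be chosen. Take a block of the tower which contains that many of them, and apply Lemma \ref{roots} to the image of $P_n$ in it. We find $i<j$ such that either $g_j\in P_ng_iP_n$, or a $P_n$-conjugate of $g_j$ commutes with $g_i$. Both contradict the choice of $g_j$.

So all roots lie in the subgroup generated by $P_n$ and finitely many cyclic groups. This subgroup is contained in some $P_{n'}$.
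\end{proof}

\begin{lem}\label{glue}
Suppose that the vertex groups of a graph of groups are torsion-free and carry heights which agree on the edge groups. Then the fundamental group is torsion-free and has a height extending them.
\end{lem}

\begin{proof}
Consider the action on the Bass--Serre tree. An element of finite order fixes a vertex, and so is trivial. Conjugation gives each vertex stabilizer a height, and these agree on the edge stabilizers.

If $g\ne1$ fixes a vertex, let $h(g)$ be its height in the stabilizer of that vertex. This does not depend on the vertex, since the fixed set of $g$ is connected. Otherwise let $h(g)$ be the translation length of $g$. Then $h$ is a height.
\end{proof}

\begin{prop}\label{step}
If $B$ has a height, then $B$ is a proper subgroup of a torsion-free group $U$ such that $|U|=|B|$, the height extends to $U$, and every nested system over $B$ has a solution in $U$.
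\end{prop}

\begin{proof}
A \emph{marked block} is a pair $(P,h_Q\circ f)$, where $f:P\to Q$ is an embedding. There are at most $|B|$ blocks and at most $|B|$ morphisms between them. Hence there are at most $|B|$ finite sequences
\[
(P_0,h_0)\to(P_1,h_1)\to\cdots\to(P_n,h_n)
\]
of marked blocks and height-preserving embeddings.

These sequences form a rooted tree under extension. Assign the group $B$ to the empty sequence and the group $P_n$ to the sequence above. Assign to each edge the group of the shorter sequence, with its given embedding in the group of the longer one. Let $U$ be the fundamental group of this tree of groups. It has cardinality $|B|$ and contains $B$ properly. By Lemma \ref{glue}, it is torsion-free and has a height extending that of $B$.

A nested system over $B$ defines a tower whose $m$-th term is the free product of $B$ with the free group on $\mathbf x_m$. A homomorphism from the direct limit to $U$ which is the identity on $B$ gives a solution. Let $(P_n)$ be a minimal quotient of this tower, with union $L$. By Lemma \ref{finite}, each pair $(P_n,h_L|_{P_n})$ is a marked block. These pairs determine a ray in our rooted tree. So $L$ embeds in $U$ by a map which is the identity on $B$, and the system has a solution.
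\end{proof}

\begin{thm}\label{main}
Let $B$ be a torsion-free group of cardinality at most $\cont$ with no copy of $\Q$. Then $B$ embeds in a quotient $G$ of the archipelago group which is simple, is torsion-free, contains no copy of $\Q$, and has cardinality $\max(|B|,\aleph_1)$. If each nontrivial element of $B$ is an $n$-th power for only finitely many $n$, the same is true in $G$.
\end{thm}

\begin{proof}
We may assume that $B\ne1$. Let $\Lambda$ be the disjoint union of the positive integers and the set of nontrivial conjugacy classes of $B$, where $n$ acts on classes by taking $n$-th powers. Sending an element to its class is a height on $B$.

We construct a strictly increasing chain of torsion-free groups $G_\alpha$, for $\alpha<\omega_1$, each of cardinality $|B|$ and with compatible heights $h$. Start with $G_0=B$, and take unions at limit ordinals. Given $G_\alpha$, let $U$ be obtained from it by Proposition \ref{step}.

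One more step will ensure simplicity. Let $U'$ be the free product of $U$ with a free group which has a generator $s_{g,k}$ for each pair $g,k$ of nontrivial elements of $U$. Each commutator $y_{g,k}=[g,s_{g,k}]$ is hyperbolic and generates its centralizer. The elements $y_{g,k}^n$ with $n\in\Z\setminus\{0\}$ are pairwise nonconjugate. So we can extend the height to $U'$ by giving the conjugates of $y_{g,k}^n$ the value $h(k^n)$, and giving every other hyperbolic element its translation length. Let $G_{\alpha+1}$ be the multiple HNN extension of $U'$ which conjugates each $y_{g,k}$ to $k$. Lemma \ref{glue} applies to it.

Let $G=\bigcup_{\alpha<\omega_1}G_\alpha$. It is torsion-free and has the stated cardinality. It is simple, because each $k$ lies in the normal closure of each $g\ne1$. A nested system over $G$ has countably many coefficients. They lie in some $G_\alpha$, so the system has a solution in $G_{\alpha+1}$. By Corollary \ref{onto}, $G$ is a quotient of the archipelago group.

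A copy of $\Q$ in $G$ would give nontrivial elements $g_n$ with $g_n=g_{n+1}^n$ for all $n\ge1$. Then $h(g_n)=n\cdot h(g_{n+1})$. This is impossible for positive integers, so the $h(g_n)$ are conjugacy classes of $B$. We can choose representatives $b_n$ successively so that $b_n=b_{n+1}^n$. They generate a copy of $\Q$ in $B$, a contradiction.

Finally, if $1\ne g=x^n$, then $h(g)=n\cdot h(x)$. So either $h(g)$ is a positive integer divisible by $n$, or it is a class of $n$-th powers in $B$. This proves the last statement.
\end{proof}

\section*{Applications}

If $\phi:\HH\to G$ is onto and kills every $a_i$, then $\phi(\HH_n)=G$ for all $n$, because $\HH=F_n*\HH_n$. So a nontrivial quotient of the archipelago group is not n-slender. Theorem \ref{main} with $B=\Z$ therefore gives the following.

\begin{cor}\label{small}
There is a simple torsion-free group of cardinality $\aleph_1$ which is not n-slender and in which each nontrivial element is an $n$-th power for only finitely many $n$. So the answer to Question \ref{quest} is negative whenever the continuum hypothesis fails.
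\end{cor}

\begin{cor}
Let $Y$ be a CW complex whose fundamental group is a group $G$ as in Theorem \ref{main}. Let $X$ be a space which retracts onto a copy of the Hawaiian earring. Then there is a surjection $\pi_1(X)\to\pi_1(Y)$ which is not induced by a continuous map, even after a change of base point.
\end{cor}

\begin{proof}
Compose the retraction $\pi_1(X)\to\HH$ with a surjection $\HH\to G$ which kills every $a_i$. The result maps each $\HH_n$ onto $G$. A continuous map would send some $E_n$ into a contractible open subset of $Y$.
\end{proof}

The equations used in the construction give a criterion which holds for every group smaller than the continuum.

\begin{prop}\label{criterion}
A group is a quotient of the archipelago group if and only if it is Higman complete and has cardinality at most $\cont$. A group of cardinality less than $\cont$ is n-slender if and only if it has no nontrivial Higman complete subgroup.
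\end{prop}

\begin{proof}
Suppose that $\phi:\HH\to G$ satisfies $\phi(\HH_n)=A$ for all $n\ge N$. We show that $A$ is Higman complete.

Given a nested system over $A$, lift the coefficients of $\mathbf w_m$ to loops in $E_{N+m}$. Read each word as a concatenation of loops over a fixed subdivision of the interval. For each $k$, let $\gamma_m^k$ be the tuple of constant loops when $m\ge k$, and put $\gamma_m^k=\mathbf w_m(\gamma_{m+1}^k)$ when $m<k$. For $k<k'$, the uniform distance between $\gamma_m^k$ and $\gamma_m^{k'}$ is at most the diameter of $E_{N+k}$. So these tuples converge to tuples $\gamma_m$ of loops in $E_N$ with $\gamma_m=\mathbf w_m(\gamma_{m+1})$. Their images under $\phi$ solve the system in $A$.

Together with Corollary \ref{onto} and the equality $|\HH|=\cont$, this proves the first statement.

If $|G|<\cont$ and $\phi:\HH\to G$ is any homomorphism, the sequence $\phi(\HH_n)$ is eventually constant by \cite[Theorem 4.4]{CaC}. Its final value is Higman complete. So $G$ is n-slender if it has no nontrivial Higman complete subgroup. The converse follows from Corollary \ref{onto}.
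\end{proof}

\end{document}
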